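# Total variation on point clouds at every scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** García Trillos and Slepčev proved that total variation on a random geometric graph Γ-converges to a weighted continuum total variation when the length scale $\varepsilon_n$ is well above the connectivity threshold. We show that their conclusion holds if and only if $n\varepsilon_n^d\to\infty$, with no logarithmic factor, in every dimension $d\ge2$. We also identify the Γ-limit when $n\varepsilon_n^d$ has a finite limit. It involves a strictly smaller surface tension, which is continuous in the local intensity and positive exactly above the percolation threshold. Throughout the supercritical regime we prove compactness and a strong law for the minimum bisection.

## 1. Introduction

### Setting

We use the hypotheses of [GS]. The set $D\subset\mathbb R^d$, $d\ge2$, is bounded, open and connected, with Lipschitz boundary. The probability measure $\nu=\rho\,dx$ on $D$ has a continuous density, bounded above and below by positive constants. The points $X_1,X_2,\dots$ are i.i.d. with law $\nu$, and $\nu_n$ is the empirical measure of $\mathcal X_n=\{X_1,\dots,X_n\}$.

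The kernel $\eta:\mathbb R^d\to[0,\infty)$ is radial, radially nonincreasing, and positive and continuous at $0$. It satisfies
$$\sigma_\eta=\int\eta(z)|z_1|\,dz<\infty .$$
Let $R\in(0,\infty]$ be the radius of its support. Given $\varepsilon_n\to0$, put $\lambda_n=n\varepsilon_n^d$ and
$$G_n(u)=\frac1{n^2\varepsilon_n^{d+1}}\sum_{x,y\in\mathcal X_n}\eta\Big(\frac{x-y}{\varepsilon_n}\Big)|u(x)-u(y)|.$$

Functions $u_n:\mathcal X_n\to\mathbb R$ converge to $u\in L^1(D)$ in $TL^1$ if $\int(|x-y|+|u_n(x)-u(y)|)\,d\pi_n\to0$ for some couplings $\pi_n$ of $\nu_n$ and $\nu$. Almost surely $\nu_n\rightharpoonup\nu$. The triangle inequality then shows that $TL^1$ convergence is equivalent to
$$\limsup_n\int|u_n-g|\,d\nu_n\le\int|u-g|\,d\nu\quad\text{for all Lipschitz }g.\tag{1}$$

### Previous results

Theorem 1.1 of [GS] states that, almost surely, $G_n$ Γ-converges in $TL^1$ to $\sigma_\eta\int_D\rho^2\,d|Du|$. It assumes $\lambda_n\gg\log n$ if $d\ge3$, and $\lambda_n\gg(\log n)^{3/2}$ if $d=2$. Under the same assumptions, Theorem 1.2 of [GS] states that sequences with bounded $L^1(\nu_n)$ norm and bounded $G_n$ are relatively compact.

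Müller and Penrose [MP] reached $\lambda_n\gg\log n$ in all dimensions for Cheeger cuts and bisections. Caroccia, Chambolle and Slepčev [CCS] reached the same scale for Mumford–Shah functionals. Mercer and van Gennip [MvG] prove compactness when $\varepsilon_n$ is at least a constant times the $\infty$-transport distance from $\nu_n$ to $\nu$. For i.i.d. samples, all these results need degrees of order at least $\log n$. The cut of one fixed set is consistent on much sparser graphs [GSB], but that gives no lower bound over all cuts.

For bounded degree, continuum limits are known for Dirichlet energies (see [AV] and its references), for graph distances [DGM], and for the perimeter on the planar Poisson–Delaunay graph [BP]. Minimal cuts with independent weights on $\mathbb Z^d$ are described by Kesten's flow constant [K]. Its positivity and continuity were settled in [Z1, Z2, RT]. To our knowledge, the Γ-limit of $G_n$ was not known for $\lambda_n=O(\log n)$.

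### New results

Let $\mathcal P_t$ be a Poisson process of intensity $t\ge0$ on $\mathbb R^d$, and join $x$ to $y$ when $\eta(x-y)>0$. Let $\theta(t)$ be the probability that the component of $0$ in $\mathcal P_t\cup\{0\}$ is unbounded. Put $\theta(\infty)=1$ and $t_c=\inf\{t:\theta(t)>0\}$. If $R<\infty$, then $t_c\in(0,\infty)$ is the continuum percolation threshold. If $R=\infty$, then $t_c=0$.

A *corrector* is a bounded measurable function $\chi(x,\xi)$ of a locally finite set $\xi$ and a point $x\in\xi$ that depends only on the part of $\xi-x$ in some fixed ball. Write $\nabla\chi(z,\xi)=\chi(z,\xi)-\chi(0,\xi)$ and define
$$J_t(p,\chi)=\int\eta(z)\,\mathbb E\big|p\cdot z+\nabla\chi(z,\mathcal P_t\cup\{0,z\})\big|\,dz,\qquad \sigma(t)=\inf_\chi J_t(e_1,\chi).$$
Set $\sigma(\infty)=\sigma_\eta$.

**Theorem 1.** *The function $\sigma$ is continuous and nondecreasing on $[0,\infty]$. It satisfies $\sigma(t)<\sigma_\eta$ for $t<\infty$, and $\sigma(t)>0$ if and only if $t>t_c$.*

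For $\lambda\in[0,\infty]$ put $\psi=\sigma(\lambda\rho)\rho^2$. Define
$$F_\lambda(u)=\int_{\{\psi>0\}}\psi\,d|Du|$$
if $u\in BV_{\rm loc}(\{\psi>0\})$, and $F_\lambda(u)=\infty$ otherwise. We use the following condition.

**(H)** Either $\lambda\inf\rho>t_c$, or $\lambda\sup\rho\le t_c$, or $\rho$ extends continuously to $\overline D$ and $\mathcal H^{d-1}(\{x\in\overline D:\lambda\rho(x)=t_c\})<\infty$.

Condition (H) is automatic if $\lambda\in\{0,\infty\}$, if $\rho$ is constant, or if $R=\infty$.

**Theorem 2.** *Let $\varepsilon_n\to0$ and $\lambda_n\to\lambda\in[0,\infty]$. Almost surely:*

1. *If $u_n\to u$ in $TL^1$, then $\liminf G_n(u_n)\ge F_\lambda(u)$.*
2. *For every $u\in BV(D)$ there are $u_n\to u$ in $TL^1$ with $G_n(u_n)\to F_\lambda(u)$. Under (H) this holds for every $u\in L^1(D)$, so $G_n$ Γ-converges to $F_\lambda$.*

When (H) fails, we do not determine the Γ-limit outside $BV(D)$.

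**Corollary 3.** *Let $\varepsilon_n\to0$. Then $G_n$ almost surely Γ-converges to $\sigma_\eta\int\rho^2\,d|Du|$ if and only if $n\varepsilon_n^d\to\infty$.*

The connectivity scale is called optimal in [GS] because $L^1$ mass can concentrate on small components, which destroys compactness. For $\lambda=\infty$, concentration turns out to be the only obstruction. Call $(u_n)$ *uniformly integrable* if $\sup_n\int_{\{|u_n|>T\}}|u_n|\,d\nu_n\to0$ as $T\to\infty$. This is necessary for $TL^1$ compactness, and it is automatic for indicator functions.

**Theorem 4.** *Let $\varepsilon_n\to0$, $\lambda_n\to\lambda$ and $\lambda\inf\rho>t_c$. Almost surely, every uniformly integrable sequence with $\sup_nG_n(u_n)<\infty$ has the following properties.*

*(a) If $\lambda=\infty$ or $R=\infty$, it is relatively compact in $TL^1$.*

*(b) Otherwise, let $M_n\to\infty$ with $M_n\varepsilon_n\to0$. Every subsequence has a further subsequence that converges in $TL^1$ after $u_n$ is replaced by a suitable constant on each graph component of diameter less than $M_n\varepsilon_n$.*

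The replacement in (b) does not increase $G_n$. Our last result extends the bisection theorem of [MP] from $\lambda_n\gg\log n$ to the whole supercritical regime.

**Theorem 5.** *Under the hypotheses of Theorem 4, let $\mathfrak m=\theta(\lambda\rho)\rho\,dx$. Almost surely,*
$$\min_{A\subset\mathcal X_n,\ \#A=\lfloor n/2\rfloor}G_n(1_A)\ \longrightarrow\ \min\Big\{F_\lambda(1_U):\ U\subset D,\ \mathfrak m(U)\le\tfrac12,\ \mathfrak m(D\setminus U)\le\tfrac12\Big\}.$$

### Method

Below the connectivity scale, no transport map from $\nu$ to $\nu_n$ moves all points by $o(\varepsilon_n)$, so the method of [GS] is unavailable. We use instead a stationary flow dual to the formula for $\sigma$. This flow gives a sharp inequality on most large blocks. A lemma that erases small contours then shows that a cut cannot profit from the remaining blocks.

Cell formulas and their duality are classical in homogenization [JKO]. Peierls estimates for cuts on a renormalized lattice appear in [Z2]. Section 4 adapts the seed construction of Barsky, Grimmett and Newman [BGN].

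## 2. Conventions and tools

Events indexed by $L$ hold *with overwhelming probability* (w.o.p.) if they fail with probability $O(L^{-k})$ for every $k$. All arguments apply along deterministic subsequences of $n$.

By monotonicity, $\eta(z)|z|^{d+1}$ is bounded. The function $\eta(z)(1+|z|)$ is bounded and integrable, and so is its supremum over any bounded set of translations.

Under $\mathbb P^0$ and $\mathbb E^0$ the configuration is $\xi=\mathcal P_t\cup\{0\}$. Let $\mathcal C_M$ be the union of the components of Euclidean diameter at least $M$, and put $\theta_M(t)=\mathbb P^0(0\in\mathcal C_M)$. Then $\theta_M\downarrow\theta$ as $M\to\infty$. If $R<\infty$, membership of $x$ in $\mathcal C_M$ is determined within distance $M+R$ of $x$, so $\theta_M$ is continuous. If $R=\infty$, then $\mathcal C_M=\mathcal P_t$.

We use the two theorems of [GS] quoted above, the Mecke formula, the ergodic theorem, basic facts about $BV$ [AFP], and the following results.

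**(T1) Local uniqueness** ([PP]; see also [P, Ch. 10]). Let $R<\infty$ and $t>t_c$. The probability that the graph on $\mathcal P_t\cap[0,s]^d$ has two distinct components of diameter at least $s/100$ tends to $0$ as $s\to\infty$.

**(T2) Domination** [LSS]. A $\{0,1\}$-valued field on $\mathbb Z$ with a fixed range of dependence dominates an i.i.d. field of any prescribed density less than $1$, provided its marginals are close enough to $1$.

**(T3) Lattice inequalities.** Let $b$ be a function on $\{1,\dots,N\}^d$ with median $0$, and let $\nabla_eb$ be its increment along the edge $e$. Then
$$\|b\|_{\ell^1}\le C_dN\sum_e|\nabla_eb|,\qquad \|b\|_{\ell^{d/(d-1)}}\le C_d\sum_e|\nabla_eb|.$$
These are the $BV$ Poincaré and Sobolev inequalities applied to step functions on a cube.

**(T4) Moments.** Let $Z$ be a symmetric function of $X_1,\dots,X_n$, and let $Z'$ be a function of $X_2,\dots,X_n$. Burkholder's inequality gives $\|Z-\mathbb EZ\|_4\le C\sqrt n\,\|Z-Z'\|_4$. For independent $0\le Y_i\le B$, Rosenthal's inequality gives $\|\sum Y_i\|_p\le C_p(B+\sum\mathbb EY_i)$.

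## 3. The cell formula and its dual flow

Define a finite measure $\mu_t$ on pairs $(z,\xi)$ by
$$\int h\,d\mu_t=\int\eta(z)\,\mathbb E\,h(z,\mathcal P_t\cup\{0,z\})\,dz .$$
For $t>0$, the Mecke formula shows that this equals $t^{-1}\mathbb E^0\sum_{z\in\xi\setminus\{0\}}\eta(z)h(z,\xi)$.

The involution $\iota(z,\xi)=(-z,\xi-z)$ preserves $\mu_t$ and changes the signs of $z$ and $\nabla\chi$. Hence, for bounded $g$ with $g\circ\iota=-g$,
$$\int g\,\nabla\chi\,d\mu_t=-\frac2t\,\mathbb E^0\Big[\chi(0,\xi)\sum_{z\ne0}\eta(z)g(z,\xi)\Big].\tag{2}$$
By martingale convergence, an integrable variable orthogonal to every $\chi(0,\xi)$ vanishes almost surely.

**Lemma 6.** *We have $\inf_\chi J_t(p,\chi)=\sigma(t)|p|$. On $[0,\infty)$ the function $\sigma$ is nondecreasing, upper semicontinuous and strictly less than $\sigma_\eta$. Moreover $\sigma(0)=0$.*

*Proof.* The first claim follows by rotating and scaling $\chi$. For fixed $\chi$, locality and dominated convergence show that $J_t(p,\chi)$ is continuous in $(t,p)$. So $\sigma$ is upper semicontinuous.

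For $t<t'$ let $\bar\chi(x,\xi)=\mathbb E\chi(x,\xi\cup\mathcal P_{t'-t})$. This is a corrector, and Jensen's inequality gives $J_t(e_1,\bar\chi)\le J_{t'}(e_1,\chi)$. So $\sigma$ is nondecreasing.

Let $\chi(x,\xi)=(y_1-x_1)/2$ if $\xi\cap B(x,r)=\{x,y\}$, and $\chi=0$ otherwise. Then $J_0(e_1,\chi)=\int_{|z|\ge r}\eta|z_1|$. Letting $r\to\infty$ gives $\sigma(0)=0$.

For $t>0$, the variable $S=\sum_{z\ne0}\eta(z)\operatorname{sgn}z_1$ has variance $t\int\eta^2>0$. Choose $\chi$ with $\mathbb E^0[\chi(0,\xi)S]>0$. By (2) with $g=\operatorname{sgn}z_1$, the function $s\mapsto J_t(e_1,s\chi)$ has negative derivative at $0$. Its value there is $\sigma_\eta$, so $\sigma(t)<\sigma_\eta$. ∎

A *flow* is a measurable, translation-covariant function $f(x,y)=f(x,y,\xi)$, $x,y\in\xi$, with $f(x,y)=-f(y,x)$ and $|f(x,y)|\le\eta(x-y)$. Write
$$\operatorname{div}f(x)=\sum_yf(x,y),\qquad j(x)=\sum_yf(x,y)(y-x).$$

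**Lemma 7.** *For $0<t<\infty$ there is a flow on $\mathcal P_t$ that is almost surely divergence free, vanishes on finite components, and satisfies $\mathbb E^0j(0)=t\sigma(t)e_1$.*

*Proof.* The number $\sigma(t)$ is the distance in $L^1(\mu_t)$ from $z_1$ to the subspace $\{\nabla\chi\}$. By Hahn–Banach there is $g$ with $|g|\le1$ that annihilates this subspace and has $\int gz_1\,d\mu_t=\sigma(t)$. Replace $g$ by $(g-g\circ\iota)/2$, which has the same properties. Put
$$f(x,y)=\eta(y-x)\,g(y-x,\xi-x).$$
By (2), $\operatorname{div}f=0$.

For all $p$ and $\chi$ we have $p\cdot\int gz\,d\mu_t\le J_t(p,\chi)$. Thus $\int gz\,d\mu_t$ has length at most $\sigma(t)$, and therefore equals $\sigma(t)e_1$. This gives the formula for $\mathbb E^0j(0)$.

On a finite component, $\sum_xj(x)=-2\sum_xx\operatorname{div}f(x)=0$. By the mass transport principle, finite components contribute nothing to $\mathbb E^0j(0)$. So we may set $f=0$ on them. ∎

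## 4. No surface tension at or below the threshold

**Proposition 8.** *If $\sigma(t)>0$, then $t>t_c$.*

*Proof.* Since $\sigma(0)=0$, we may assume $0<t<\infty$ and $R<\infty$. Rescale so that $R=1$, and write $x=(x_1,x')$. We show that percolation occurs at some intensity smaller than $t$.

*Step 1: paths in cones.* Take $f$ from Lemma 7. Since $f$ is divergence free,
$$c(x):=\sum_yf^+(x,y)=\sum_yf^+(y,x).$$
Consider the walk from $0$ with transition probabilities $f^+(x,y)/c(x)$, under the normalization of the measure $c(0)\,d\mathbb P^0$. By the displayed identity and the invariance of $\mu_t$ under $\iota$, the environment seen from the walker is stationary. The mean step is a positive multiple of
$$\mathbb E^0\sum_yf^+(0,y)\,y=\tfrac12\mathbb E^0j(0)\ne0 .$$
By Birkhoff's theorem, with positive probability $\mathcal P_t$ contains a walk with nonzero asymptotic velocity.

Finitely many rotations of any nonempty open cone cover $\mathbb R^d\setminus\{0\}$. By rotation invariance and ergodicity, there is almost surely a walk with velocity in the given cone. Its tail is an unbounded path inside the cone.

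We apply this to the cones $V_\omega=\{|x'-x_1\omega|<x_1/8\}$, where $\omega$ ranges over a finite $1/8$-net of the ball of radius $3/2$ in $\mathbb R^{d-1}$. Fix $\delta>0$. Choose $m$ large, and then $\gamma\in(0,1/4)$ small, so that for each $\omega$ the following event has probability at least $1-\delta$:

$(*)$ The set $U_\omega=(V_\omega-me_1)\cap\{x_1>0\}$ contains an unbounded path starting in $\{x_1<1-\gamma\}$.

This is possible by stationarity: take the part of a path in $V_\omega$ after its last visit to $\{x_1\le m\}$.

*Step 2: seeds.* Let $Z=(-1,0]\times[-2m-2,2m+2)^{d-1}$. Say that there is a *seed at $a$* if every location in $a+Z$ is within distance $\gamma$ of a Poisson point in $a+Z$. The points of a seed form a connected graph. A seed at $0$ is adjacent to every point of $U_\omega\cap\{x_1<1-\gamma\}$.

For an integer $h\ge1$, consider the Poisson points joined within $U_\omega\cap\{x_1\le h\}$ to $\{x_1<1-\gamma\}$. Let $W_h$ be the set of locations in $U_\omega\cap\{x_1>h\}$ at distance less than $1$ from those points. This set lies in the layer $\{h<x_1\le h+1\}$ and is determined by the process below that layer.

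On $(*)$, every $W_h$ contains a Poisson point. The conditional Borel–Cantelli lemma then gives $\sum_he^{-t|W_h|}<\infty$. Hence $|W_h|\to\infty$ almost surely on $(*)$.

Tile the layer by translates $Z'$ of $Z$, and split the process in the layer into two independent processes of intensity $t/2$. Conditionally on the process below, $Z'$ is a seed and contains a Poisson point of $W_h$ with probability at least $q|Z'\cap W_h|$. Here $q>0$ does not depend on $h$. Different tiles are independent, so some tile succeeds with conditional probability at least $1-e^{-q|W_h|}$.

Fix $H=h+1$ so large that this event, called $A_\omega$, has probability at least $1-2\delta$ for every $\omega$. For large $H$ it depends only on the region $\{0<x_1\le H,\ |x'|\le3H\}$. On $A_\omega$, any seed at $0$ is connected to a seed at some $a$ with $a_1=H$ and $|a'-H\omega|\le H/4$. These finitely many events are local, so they all have probability at least $1-3\delta$ at some intensity $t'\in(0,t)$.

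*Step 3: oriented percolation.* Work at intensity $t'$ and condition on a seed at $0$. We explore the sites $(k,i)$ with $k\ge0$ and $k+i$ even, starting from $(0,0)$. Each reached site carries a seed connected to the initial one, at a point $a$ with $a_1=kH$ and $|a'-iHe_2|\le H/2$.

Choose $\omega_\pm$ in the net within $1/8$ of $(i\pm1)e_2-a'/H$. Call the site open if the translates by $a$ of both events $A_{\omega_\pm}$ occur. In that case both sites $(k+1,i\pm1)$ are reached. Declare unreached sites open.

Given the process in $\{x_1\le kH\}$, the states in row $k$ have a range of dependence bounded by an absolute constant. Each is open with probability at least $1-6\delta$. For small $\delta$, applying (T2) row by row shows that the exploration dominates supercritical oriented site percolation. Hence $\theta(t')>0$, and $t>t'\ge t_c$. ∎

## 5. Erasing small contours

Let $\Lambda=\{1,\dots,N\}^d$, and call $z$ the *base* of the edge $\{z,z+e_i\}$. Suppose each edge is declared good or bad at random. Assume that families of edges whose bases are at $\ell^\infty$ distance at least $9$ are independent. Put
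$$S(a)=\sum_{e\text{ good}}|\nabla_ea| .$$

**Lemma 9.** *For each $\beta\in(0,1/2)$ there is $p(\beta)>0$ with the following property. Suppose each edge is bad with probability at most $p(\beta)$. Then w.o.p. in $N$, uniformly in the law, at most $\beta N^d$ edges are bad, and for every $a:\Lambda\to[0,1]$ there is $b:\Lambda\to\mathbb R$ with*
$$|\nabla_eb|\le|\nabla_ea|\ \text{ for all }e,\qquad\sum_{e\text{ bad}}|\nabla_eb|\le2\beta S(a),\qquad\sum_\Lambda|a-b|\le\beta N^d+C(\log N)^4S(a).$$

*Proof.* Call two edges adjacent if they lie on a common unit square. At most $C^k$ connected sets of $k$ edges contain a given edge. If edges are bad with probability at most $p$, then any $k$ given edges are all bad with probability at most $p^{ck}$, where $c=c(d)>0$.

Let $s=\lceil\log^2N\rceil$. For small $p$ we claim that, w.o.p.:

(i) every connected edge set $\Gamma$ with $\#\Gamma\ge s$ has at most $\beta\#\Gamma$ bad edges;

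(ii) $\sum_eY_e\le\beta N^d/C_1$.

Here $Y_e$ is the minimum of $s$ and the size of the bad cluster containing $e$, with $Y_e=0$ for good $e$. The dimensional constant $C_1\ge1$ is specified below.

Property (i) fails with probability at most $dN^d\sum_{k\ge s}(2Cp^{c\beta})^k$. For (ii), note that $\mathbb EY_e\le\sum_{k\ge1}(Cp^c)^k$ is small. Also $Y_e\le s$, and $Y_e$ is determined within distance $O(s)$ of $e$. Splitting the $Y_e$ into $O(s^d)$ independent families and applying Hoeffding's inequality proves (ii). Property (ii) also bounds the number of bad edges.

First let $a$ take values in $\{0,1\}$. Call the components $\Gamma$ of the edge set $\{\nabla a\ne0\}$ *contours*. Each unit square contains edges of at most one contour, so $1_\Gamma\nabla a$ has zero circulation around every square. It is therefore the gradient of an integer-valued function $g_\Gamma$, which we normalize to have median $0$. By (T3),
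$$\sum|g_\Gamma|\le\sum|g_\Gamma|^{d/(d-1)}\le C_1(\#\Gamma)^2 .$$

Put $b=a-\sum_{\#\Gamma<s}g_\Gamma$. Then $\nabla b$ equals $\nabla a$ on contours of size at least $s$ and vanishes elsewhere. Together with (i), this gives the first two inequalities.

At most $S(a)$ contours contain a good edge, and the small ones among them contribute at most $C_1s^2S(a)$ to $\sum|a-b|$. The small contours made only of bad edges contribute at most $C_1\sum_eY_e\le\beta N^d$. This gives the third inequality.

For general $a$, apply the construction to $1_{\{a>r\}}$ and integrate over $r\in(0,1)$. ∎

## 6. Estimates on large cubes

Fix $t_0\in(t_c,\infty]$, and write $\theta=\theta(t_0)>0$ and $\sigma=\sigma(t_0)$. **If $t_0=\infty$, read $\mathcal C_M$ as all of $\mathcal P_t$.** Neighbourhoods of $t_0$ are taken in $(0,\infty]$, and $t$ is always finite. Put
$$\mathcal E(v;U)=t^{-2}\sum_{x,y\in\mathcal P_t\cap U}\eta(x-y)|v(x)-v(y)|.$$

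We use blocks $B_z=K(z+[0,1)^d)$ and enlarged blocks $B_z^+=K(z+[-4,5)^d)$, for $z\in\mathbb Z^d$. For $Q=[0,L]^d$, the indices $z$ with $B_z^+\subset Q$ form a lattice cube $\Lambda$ of side $N=L/K+O(1)$. By Euclidean invariance, the results below apply to any cube of side $L$.

### A Poincaré inequality

**Proposition 10.** *For each $\delta\in(0,1)$ there are $C,M$ and a neighbourhood $I$ of $t_0$ such that, w.o.p. in $L$ and uniformly in $t\in I$, every $v:\mathcal P_t\cap Q\to[0,1]$ satisfies*
$$\min_{c\in[0,1]}\ \frac1t\sum_{x\in\mathcal C_M\cap Q}|v(x)-c|\le CL\,\mathcal E(v;Q)+\delta L^d .$$

*Proof.* Let $\beta=\delta/6$. For an edge $e=\{z,z'\}$ with base $z$ to be good, we require that each of $B_z,B_{z'}$ contain between $(1-\beta)tK^d$ and $(1+\beta)tK^d$ points.

If $t_0=\infty$, this is the only requirement. Choose $K$ so small that $\eta\ge\kappa>0$ on the ball of radius $2\sqrt dK$. For large $t$, edges are bad with probability at most $p(\beta)$.

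If $t_0<\infty$, take $M=K$. We also require that both blocks meet $\mathcal C_K$, and that all points of $\mathcal C_K\cap(B_z\cup B_{z'})$ be joined within $B_z^+$ by graph edges of weight at least $\kappa$. When $R\le K$, each such point lies in a component of the graph in $B_z^+$ of diameter at least $K$, so (T1) applies. When $R=\infty$, the graph is complete. By the ergodic theorem, the blocks meet $\mathcal C_K$ with probability tending to $1$. So we can choose $K$ large, and then $\kappa$ small, to make the probability of a bad edge less than $p(\beta)$ at $t_0$. The requirements depend only on $B_z^+$, so this persists in a bounded neighbourhood $I$ of $t_0$.

Let $a(z)$ be the mean of $v$ on $\mathcal C_M\cap B_z$, or $0$ if that set is empty. For a good edge $e$ with base $z$,
$$|\nabla_ea|+\frac1t\sum_{x\in\mathcal C_M\cap B_z}|v(x)-a(z)|\le C\,\mathcal E(v;B_z^+).\tag{3}$$
For $t_0=\infty$ this follows by averaging over pairs of points. For $t_0<\infty$ it follows by summing along the connecting paths.

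Thus $S(a)\le C\mathcal E(v;Q)$. Lemma 9 and (T3) give $c\in[0,1]$ with
$$\sum_\Lambda|a-c|\le\beta N^d+CN\mathcal E(v;Q).$$
By (3), the blocks whose index is the base of a good edge contribute at most $CL\mathcal E(v;Q)+2\beta L^d$ to the sum in the statement. For large $L$ these blocks contain at least $(1-3\beta)tL^d$ points, while $Q$ contains at most $(1+\beta)tL^d$ points w.o.p. The remaining points therefore contribute at most $4\beta L^d$. ∎

### A sharp inequality on one block

Let $\tau(x)=(1-|x_1-1|)_+\,1_{[0,1)^{d-1}}(x')$. Its integer translates sum to $1$. Its derivative $\partial_1\tau$ equals $1$ on $[0,1)^d$, equals $-1$ on $e_1+[0,1)^d$, and vanishes elsewhere. Put
$$\mathcal E_z(v)=t^{-2}\sum_{x,y\in\mathcal P_t\cap B_z^+}\tau(x/K-z)\,\eta(x-y)|v(x)-v(y)|,$$
so that $\sum_{z\in\Lambda}\mathcal E_z(v)\le\mathcal E(v;Q)$. For a set $A$ of points, let $a_A(z)$ be the proportion of $\mathcal C_K\cap B_z$ that lies in $A$, or $0$ if $\mathcal C_K\cap B_z$ is empty.

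**Lemma 11.** *Let $K\to\infty$, with $t=t_0$ if $t_0<\infty$, and with arbitrary $t\ge K^3$ if $t_0=\infty$. For each $\delta\in(0,1/4)$ there is $c\in(0,1)$ such that the following holds with probability tending to $1$. Each of $B_0,B_{e_1},\dots,B_{e_d}$ contains at least $\theta tK^d/2$ points of $\mathcal C_K$, and for every $A\subset\mathcal P_t\cap B_0^+$:*

*(i) if $\mathcal E(1_A;B_0^+)\le cK^{d-1}$, then $a_A(0),a_A(e_1),\dots,a_A(e_d)$ are all at most $\delta$ or all at least $1-\delta$;*

*(ii) $\sigma K^{d-1}|a_A(e_1)-a_A(0)|\le\mathcal E_0(1_A)+\delta\,\mathcal E(1_A;B_0^+)+c\delta K^{d-1}$.*

*Proof.* Here $o(1)$ denotes errors that tend to $0$ in probability, uniformly in $A$.

If $t_0<\infty$, take $f$ from Lemma 7. If $t_0=\infty$, take $f(x,y)=\eta(x-y)\operatorname{sgn}(y_1-x_1)$. In the latter case,
$$\mathbb E^0j(0)=t\sigma_\eta e_1,\qquad \operatorname{Var}j(0)=O(t),\qquad \mathbb E^0|\operatorname{div}f(0)|^2=O(t).$$
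In both cases $j$ vanishes off $\mathcal C_K$, and $\mathbb E^0|j(0)/t|^2$ is bounded. For a fixed cube $q$ and a continuous function $g$,
$$\frac{\#(\mathcal C_K\cap Kq)}{tK^d}=\theta|q|+o(1),\qquad\frac1{t^2K^d}\sum_{y\in\mathcal P_t\cap Kq}g(y/K)\,j(y)=\sigma e_1\int_qg+o(1).\tag{4}$$
For $t_0<\infty$ this follows from the ergodic theorem and $\theta_K\to\theta$. For $t_0=\infty$ it follows from the variance bound and the Poisson law of large numbers. The assertion about point counts follows from (4).

For (i), apply Proposition 10 to $B_0^+$ with error $\delta\theta/(4\cdot9^d)$. Choose $c$ with $9Cc\le\delta\theta/4$. For $v=1_A$ the minimum in that proposition is attained at $0$ or $1$. So either $A$ or its complement contains at most $\delta\theta tK^d/2$ points of $\mathcal C_K\cap B_0^+$, which proves (i).

For (ii), let $v=1_A$. We may assume $\mathcal E(v;B_0^+)\le\sigma K^{d-1}/\delta$, since otherwise there is nothing to prove. Fix a smooth function $0\le\varphi\le\tau$ with $\sigma\|\partial_1\varphi-\partial_1\tau\|_{L^1}\le c\delta/2$, and write $\varphi_x=\varphi(x/K)$. Antisymmetry gives
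$$\sum_{x,y}\varphi_xf(x,y)\big(v(y)-v(x)\big)=-\sum_yv(y)\Big[\sum_xf(y,x)(\varphi_x-\varphi_y)+2\varphi_y\operatorname{div}f(y)\Big].$$
Multiply by $t^{-2}K^{1-d}$. Three error terms are bounded, uniformly in $A$, by variables whose means tend to $0$:

- The pairs on the left with $y\notin B_0^+$ give mean at most $CK\int_{|z|>K}\eta$.
- The divergence term vanishes, or has mean $O(Kt^{-1/2})$.
- Replacing $\varphi_x-\varphi_y$ by $K^{-1}\nabla\varphi(y/K)\cdot(x-y)$ costs mean at most $C\int\eta(z)|z|\min(1,|z|/K)\,dz$.

Since $|f(x,y)|\le\eta(x-y)$, we obtain
$$\Big|\frac1{t^2K^d}\sum_yv(y)\,j(y)\cdot\nabla\varphi(y/K)\Big|\le K^{1-d}\mathcal E_0(v)+o(1).\tag{5}$$

Fix $\alpha\in(0,1)$. Partition $[0,2)\times[0,1)^{d-1}$ into cubes $q$ of side $h$, and apply Proposition 10 with error $\alpha$ to each $Kq$. For a small fixed $h$, with probability tending to $1$, every $v$ under consideration admits a $[0,1]$-valued step function $w$ on this partition with
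$$\frac1{tK^d}\sum_{y\in\mathcal C_K\cap(B_0\cup B_{e_1})}|v(y)-w(y/K)|\le C(\alpha)h\sigma/\delta+2\alpha\le3\alpha .$$

By Cauchy–Schwarz, replacing $v(y)$ by $w(y/K)$ in (5) costs at most $C\sqrt{\alpha Y}$. Here $Y=(tK^d)^{-1}\sum_{y\in\mathcal P_t\cap(B_0\cup B_{e_1})}|j(y)/t|^2$ has bounded mean. By (4), the resulting sum is $\sigma\int w\,\partial_1\varphi+o(1)$. Also by (4),
$$a_A(0)-a_A(e_1)=\int w\,\partial_1\tau+O(\alpha/\theta)+o(1).$$
Therefore
$$\sigma|a_A(e_1)-a_A(0)|\le K^{1-d}\mathcal E_0(v)+c\delta/2+C\sqrt{\alpha Y}+C\alpha+o(1),$$
with $C$ independent of $\alpha$. Since $\alpha$ is arbitrary, Markov's inequality proves (ii). ∎

### A sharp inequality on large cubes

Part (i) of Lemma 11 lets us absorb the additive error in part (ii). The resulting inequality can then be summed over all blocks.

**Proposition 12.** *Let $\varphi\in C_c^\infty((0,1)^d)$ with $|\varphi|\le1$. There is $C=C(\varphi,t_0)$, and for each $\delta>0$ a neighbourhood $I$ of $t_0$, with the following property. For each continuous $g:[0,1]^d\to[0,1]$, w.o.p. in $L$ and uniformly in $t\in I$, every $v:\mathcal P_t\cap Q\to[0,1]$ satisfies*
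$$\sigma(t_0)\Big|\int g\,\partial_1\varphi\Big|\le(1+\delta)L^{1-d}\mathcal E(v;Q)+\frac C{tL^d}\sum_{x\in\mathcal P_t\cap Q}|v(x)-g(x/L)|+\delta .$$

*Proof.* It suffices to take $\delta<1/4$ and prove the inequality with $C\delta$ in place of $\delta$. Take $c$ from Lemma 11 and put $\beta=c\delta$. Fix $K$ so large that the event of that lemma depends only on $B_0^+$ and fails with probability less than $p(\beta)$.

If $t_0=\infty$, this holds for all $t\ge K^3$. If $t_0<\infty$, it holds for all $t$ near $t_0$, provided we keep $t_0$ in the normalizing factors. After shrinking $I$, restoring $t$ at the end costs a factor of at most $1+\delta$.

Call the edges with base $z$ good if the translate of this event by $Kz$ occurs. Put $\tilde a_A=\max(\delta,\min(a_A,1-\delta))$. By (i), on a good edge $e$ with base $z$ we have either $\nabla_e\tilde a_A=0$ or $cK^{d-1}<\mathcal E(1_A;B_z^+)$. Combining this with (ii) gives, for $v=1_A$ and $a=\tilde a_A$,
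$$K^{d-1}|\nabla_ea|\le c^{-1}\mathcal E(v;B_z^+),\qquad\sigma K^{d-1}|\nabla_ea|\le\mathcal E_z(v)+2\delta\,\mathcal E(v;B_z^+)\ \text{ if }e\parallel e_1 .\tag{6}$$

For general $v$, let $a=\int_0^1\tilde a_{\{v>s\}}\,ds$. The coarea formula preserves (6). Moreover $a(z)$ is within $\delta$ of the mean of $v$ on $\mathcal C_K\cap B_z$.

By (6), $K^{d-1}S(a)\le Cc^{-1}\mathcal E(v;Q)$. Take $b$ from Lemma 9. Summing over good and bad edges separately, and using $\beta=c\delta$, we get
$$\sigma K^{d-1}\sum_{e\parallel e_1}|\nabla_eb|\le(1+C\delta)\,\mathcal E(v;Q).$$

View $b$ as a step function $w$ on the unit cube, with cells of side $1/N$. Then
$$\Big|\int w\,\partial_1\varphi\Big|\le N^{1-d}\sum_{e\parallel e_1}|\nabla_eb| .$$
The cell of $z$ is within distance $O(1/N)$ of $B_z/L$. All but $\beta N^d+O(N^{d-1})$ blocks contain at least $\theta tK^d/2$ points of $\mathcal C_K$. The last inequality of Lemma 9 and the uniform continuity of $g$ therefore give
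$$\|w-g\|_{L^1}\le\frac3{\theta tL^d}\sum_x|v(x)-g(x/L)|+C\delta+o(1)\big(1+L^{1-d}\mathcal E(v;Q)\big),$$
where $o(1)$ is deterministic. Since $NK/L\to1$, the last three displays prove the claim. ∎

## 7. Proof of Theorem 1

Given a corrector $\chi$, let $v_L(x)$ be the truncation to $[0,1]$ of $(x_1+\chi(x,\mathcal P_t))/L$. Then $v_L(x)-x_1/L\to0$ uniformly on $Q$. The Mecke formula gives
$$\mathbb E\,L^{1-d}\mathcal E(v_L;Q)\le J_t(e_1,\chi).$$

Let $t_c<t<\infty$, and apply Proposition 10 to $v_L$ with $t_0=t$ and $\delta=\theta(t)/8$. After division by $L^d$, its left side is asymptotically at least $\theta(t)\min_c\int_0^1|s-c|\,ds=\theta(t)/4$. Hence $J_t(e_1,\chi)\ge\theta(t)/(8C)$ for every $\chi$, so $\sigma(t)>0$. With Proposition 8, this shows that $\sigma(t)>0$ exactly when $t>t_c$.

Next let $t_0\in(t_c,\infty]$. Apply Proposition 12 to $v_L$, with $g(x)=x_1$ and $0\le\varphi\le1$. Let $L\to\infty$ and take the infimum over $\chi$. This gives
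$$\sigma(t_0)\int\varphi\le(1+\delta)\sigma(t)+\delta\qquad(t\in I).$$
Since $\int\varphi$ can be arbitrarily close to $1$, $\sigma$ is lower semicontinuous at $t_0$. It is trivially so on $[0,t_c]$, where it vanishes. Lemma 6 supplies the remaining assertions. ∎

## 8. Proof of Theorem 2 and Corollary 3

### Two reductions

Along the indices with $\lambda_n\ge\log^2n$, the liminf inequality and Theorem 4 follow from [GS]. In proving those two statements we therefore assume $\lambda_n<\log^2n$. Then $\varepsilon_n\le n^{-1/(2d)}$ for large $n$. By Borel–Cantelli, events that hold w.o.p. in $1/\varepsilon_n$ almost surely hold for all large $n$.

Let $Q\subset D$ be a closed cube and $0<r<\min_Q\rho$. On an enlarged probability space there are Poisson processes $\mathcal Y_n$ of intensity $nr$ on $\mathbb R^d$ such that, almost surely,
$$\mathcal Y_n\cap Q\subset\mathcal X_n\quad\text{for all large }n.\tag{7}$$
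To construct them, fix a small $\gamma>0$ and take the first $N_n$ sample points, where $N_n$ is an independent Poisson variable of mean $(1-\gamma)n$. Keep each such point $x\in Q$ with probability $r/((1-\gamma)\rho(x))$, and add an independent process outside $Q$. The rescaled process $\mathcal Y_n/\varepsilon_n$ has intensity $\lambda_nr\to\lambda r$.

### The liminf inequality

Let $G_n(v;Q)$ be the part of $G_n(v)$ that comes from pairs in $Q$. Let $\omega$ be a unit vector parallel to a side of $Q$, and suppose $\lambda r>t_c$. Fix $\varphi\in C_c^\infty(Q^\circ)$ with $|\varphi|\le1$, a Lipschitz function $0\le g\le1$, and $\delta>0$.

Apply Proposition 12 to $\mathcal Y_n/\varepsilon_n$ and use (7). Almost surely, for all large $n$ and all $v:\mathcal X_n\to[0,1]$,
$$\sigma(\lambda r)r^2\Big|\int_Qg\,\partial_\omega\varphi\Big|\le(1+\delta)G_n(v;Q)+C\int|v-g|\,d\nu_n+C\delta ,$$
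where $C$ does not depend on $g$ or $\delta$. If $\lambda r\le t_c$, this is trivial. Fix a realization for which it holds for countable dense families of $\omega,Q,r,\varphi,g,\delta$.

Suppose $u_n\to u$ in $TL^1$ and $\liminf G_n(u_n)<\infty$. Pass to a subsequence that realizes the liminf and along which the measures
$$\frac1{n^2\varepsilon_n^{d+1}}\sum_{x,y\in\mathcal X_n}\eta\Big(\frac{x-y}{\varepsilon_n}\Big)|u_n(x)-u_n(y)|\,\delta_x$$
converge weakly to a measure $\mu$ on $\overline D$.

Apply the inequality above to $v=(u_n^T+T)/(2T)$, where $u_n^T$ is the truncation of $u_n$ at $\pm T$. Let $n\to\infty$, using (1). Then let $g\to(u^T+T)/(2T)$ in $L^1$ and $\delta\to0$, and take the supremum over $\varphi$. Finally let $T\to\infty$ and $r\uparrow\min_Q\rho$. By continuity and monotonicity of $\sigma$,
$$\big(\min_Q\psi\big)\,|\omega\cdot Du|(Q^\circ)\le\mu(Q)\qquad\text{whenever }\min_Q\psi>0 .$$
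Inner approximation extends this to all cubes with the chosen orientations. In particular $u\in BV_{\rm loc}(\{\psi>0\})$.

Tiling by small cubes whose boundaries are null for $\mu$ and $|Du|$ gives $\psi\,|\omega\cdot Du|\le\mu$ as measures on $\{\psi>0\}$. Write $Du=\mathbf n|Du|$. The density of the absolutely continuous part of $\mu$ with respect to $|Du|$ is then at least $\psi|\omega\cdot\mathbf n|$ for a countable dense set of $\omega$. It is therefore at least $\psi$, and
$$F_\lambda(u)\le\mu(\overline D)=\liminf G_n(u_n).$$

### Recovery sequences for smooth functions

Let $F''$ be the Γ-limsup of $G_n$. We show that $F''(u)\le F_\lambda(u)$ almost surely, for each fixed $u\in C_c^\infty(\mathbb R^d)$.

*Indices with $\lambda_n\ge n^{-1/5}$.* First let $\lambda<\infty$, and fix $\delta>0$. The function $\sigma(t)|p|$ is an infimum of the continuous functions $J_t(p,\chi)$ of $(t,p)$, and hence of countably many of them, including the one with $\chi=0$. By dominated convergence there are finitely many correctors $\chi_k$ and a measurable choice $k(x)$ such that
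$$\int_D\rho(x)^2J_{\lambda\rho(x)}(\nabla u(x),\chi_{k(x)})\,dx\le F_\lambda(u)+\delta.\tag{8}$$
Put $u_n(x)=u(x)+\varepsilon_n\chi_{k(x)}(x/\varepsilon_n,\mathcal X_n/\varepsilon_n)$. Clearly $u_n\to u$ in $TL^1$.

Extend $\rho$ by zero. With $y=x+\varepsilon_nz$ and $\xi=\{0,z\}\cup(\mathcal X_{n-2}-x)/\varepsilon_n$,
$$\mathbb EG_n(u_n)=\frac{n-1}n\iint\eta(z)\rho(x)\rho(y)\,\mathbb E\Big|\frac{u(y)-u(x)}{\varepsilon_n}+\chi_{k(y)}(z,\xi)-\chi_{k(x)}(0,\xi)\Big|\,dx\,dz .$$
On bounded sets, $(\mathcal X_{n-2}-x)/\varepsilon_n$ converges in total variation to $\mathcal P_{\lambda\rho(x)}$. For each $z$, we have $k(y)=k(x)$ outside a set of $x$ whose measure tends to $0$. The integrand is at most $C\eta(z)(1+|z|)$. So $\mathbb EG_n(u_n)$ converges to the left side of (8).

If $\lambda=\infty$, take $u_n=u$. The same formula gives $\mathbb EG_n(u_n)\to F_\infty(u)$.

In either case $G_n(u_n)=(n\lambda_n)^{-1}\sum_{i\ne j}h_{ij}$, where $0\le h_{ij}\le C\eta(z)(1+|z|)$ for $z=(X_i-X_j)/\varepsilon_n$. Deleting $X_1$ affects only terms with an endpoint within distance $C\varepsilon_n$ of $X_1$. If $\lambda=\infty$, it affects only terms that involve $X_1$.

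The change in $\sum h_{ij}$ is thus at most the number of affected endpoints times $\sum_j\eta^*((X_j-X_1)/\varepsilon_n)$, for some bounded integrable $\eta^*$. By Hölder's inequality and (T4), this change has $L^4$ norm at most $C(1+\lambda_n)$. Applying (T4) again,
$$\mathbb E|G_n(u_n)-\mathbb EG_n(u_n)|^4\le Cn^{-2}(1+\lambda_n^{-1})^4\le Cn^{-6/5}.$$
By Borel–Cantelli, $\limsup G_n(u_n)\le F_\lambda(u)+\delta$ almost surely.

*Indices with $\lambda_n<n^{-1/5}$.* Let $r_n^d=n^{-7/6}$, so that $r_n/\varepsilon_n\to\infty$. Join sample points at distance at most $r_n$. The expected number of connected sets of $14$ points is $O(n\cdot n^{-13/6})$, which is summable. So eventually all clusters have at most $13$ points.

On each cluster, let $u_n$ equal the value of $u$ at one of its points. Then $u_n\to u$, and
$$G_n(u_n)\le\frac C{n^2}\sum_{i\ne j}k_n(X_i-X_j),\qquad k_n(z)=\varepsilon_n^{-d-1}\eta(z/\varepsilon_n)\,|z|\,1_{\{|z|>r_n\}} .$$
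Here $\|k_n\|_{L^1}\to0$ and $\|k_n\|_\infty\le Cr_n^{-d}$. So the right side has mean $o(1)$. By (T4) its fourth central moment is $O(n^{-4/3})$. It therefore tends to $0$ almost surely.

### General functions

The functional $F''$ is lower semicontinuous in $L^1$. Almost surely, $F''\le F_\lambda$ on a countable $C^1$-dense family of smooth functions.

Each $u\in BV(D)$ is an $L^1$ limit of functions $u_k$ from this family with $\int_D|\nabla u_k|\to|Du|(D)$. Since $\psi$ is bounded and continuous, $F_\lambda(u_k)\to F_\lambda(u)$. Thus $F''\le F_\lambda$ on $BV(D)$.

In the first case of (H), $F_\lambda$ is infinite off $BV(D)$. In the second, $F_\lambda\equiv0$ and $BV(D)$ is dense in $L^1$. So both cases are complete.

In the third case, let $F_\lambda(u)<\infty$. By truncation we may assume that $u$ is bounded. Cover the compact set $Z=\{\lambda\rho=t_c\}\subset\overline D$ by finitely many balls that meet $Z$, with radii $r_i\le s$ and $\sum r_i^{d-1}\le C$. This yields Lipschitz cutoffs $0\le\zeta_s\le1$ that vanish near $Z$, equal $1$ at distance at least $3s$ from $Z$, and satisfy $\int|\nabla\zeta_s|\le C$.

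The function $u_s=u\zeta_s1_{\{\lambda\rho>t_c\}}$ belongs to $BV(D)$, because $\psi$ is bounded below on its support. Since $\psi$ is continuous on $\overline D$ and vanishes on $Z$,
$$F_\lambda(u_s)\le F_\lambda(u)+\|u\|_\infty\int_D\psi|\nabla\zeta_s|=F_\lambda(u)+o(1)\qquad(s\to0).$$
Adding smooth functions with compact support in $D\cap\{\lambda\rho<t_c\}$ does not change $F_\lambda$. In this way we approximate $u$ in $L^1$, and so $F''(u)\le F_\lambda(u)$. Theorem 2 is proved. ∎

*Proof of Corollary 3.* Sufficiency is the case $\lambda=\infty$ of Theorem 2. If $\lambda_n\not\to\infty$, take a subsequence with $\lambda_n\to\lambda<\infty$. Along it, $u(x)=x_1$ almost surely has a recovery sequence whose energy tends to $\int\sigma(\lambda\rho)\rho^2<\sigma_\eta\int\rho^2$. So the liminf inequality for $\sigma_\eta\int\rho^2\,d|Du|$ fails. ∎

## 9. Compactness and bisection

Assume $\lambda\inf\rho>t_c$. In case (a) of Theorem 4, let $\mathcal G_{n,M}=\mathcal X_n$ and $\theta_M\equiv1$. In case (b), let $\mathcal G_{n,M}$ be the union of the components of $\mathcal X_n$ of diameter at least $M\varepsilon_n$. Almost surely, for each integer $M$,
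$$\nu_n|_{\mathcal G_{n,M}}\rightharpoonup\theta_M(\lambda\rho)\rho\,dx.\tag{9}$$
Indeed, integrals of test functions against the left side are averages of bounded local terms. Their means converge by Poisson approximation, and by (T4) their fourth central moments are $O(n^{-2})$. The same law of large numbers holds for the processes $\mathcal Y_n$, by finite range of dependence.

### Proof of Theorem 4

Fix a rational $\alpha\in(0,1)$, and apply Proposition 10 with error $\alpha$. Finitely many of its neighbourhoods cover $[\lambda\inf\rho,\lambda\sup\rho]$. So one pair $C,M$, with $M$ an integer, works on a neighbourhood of this interval.

Choose disjoint closed cubes $Q_k\subset D$ of small side $h$ that cover all but $\alpha$ of the mass of $\nu$, and on each of which $\rho$ is nearly constant. Use (7) in $Q_k$ with $r_k$ close to $\min_{Q_k}\rho$. Let $\mathcal Z_{n,k}$ be the set of points of $\mathcal Y_n\cap Q_k$ that belong to $\mathcal C_M$ after rescaling. Proposition 10 gives, for large $n$ and all $v:\mathcal X_n\to[0,1]$,
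$$\min_{c\in[0,1]}\frac1n\sum_{x\in\mathcal Z_{n,k}}|v(x)-c|\le\frac{Ch}{r_k}G_n(v;Q_k)+\alpha r_kh^d .$$

Apart from $o(n)$ points near $\partial Q_k$, we have $\mathcal Z_{n,k}\subset\mathcal G_{n,M}$. Also $\#\mathcal Z_{n,k}/n\to\theta_M(\lambda r_k)r_kh^d$. By (9) and the continuity of $\theta_M$, we can arrange that eventually at most $3\alpha n$ points of $\mathcal G_{n,M}$ lie outside $\bigcup_k\mathcal Z_{n,k}$.

For $h$ small enough, it follows that for large $n$ every such $v$ admits a $[0,1]$-valued step function $w$ on these fixed cubes, zero elsewhere, with
$$\frac1n\sum_{x\in\mathcal G_{n,M}}|v(x)-w(x)|\le\alpha\,G_n(v)+4\alpha .$$

Apply this to rescaled truncations of $u_n$, choosing first the truncation level and then $\alpha$. Uniform integrability controls the truncation error. Bounded sets of step functions on fixed cubes are relatively compact. A diagonal argument therefore gives, inside any subsequence, a further subsequence, step functions $w^m$, and increasing integers $M(m)$ such that
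$$\limsup_n\frac1n\sum_{x\in\mathcal G_{n,M(m)}}|u_n(x)-w^m(x)|\le2^{-m}.$$
By (9), $\theta(\lambda\inf\rho)\int|w^m-w^{m+1}|\,d\nu\le2^{1-m}$. So $w^m$ converges in $L^1$ to some $u$. For $M_n\to\infty$ and every Lipschitz $g$,
$$\limsup_n\frac1n\sum_{x\in\mathcal G_{n,M_n}}|u_n(x)-g(x)|\le\int|u-g|\,d\nu .$$

In case (a) this is (1). In case (b), choose Lipschitz functions $g_n\to u$ so slowly that $g_n|_{\mathcal X_n}\to u$ in $TL^1$ and $\operatorname{Lip}(g_n)M_n\varepsilon_n\to0$. On each small component, replace $u_n$ by the value of $g_n$ at one of its points. The modified sequence $\tilde u_n$ satisfies $\limsup\int|\tilde u_n-g|\,d\nu_n\le2\int|u-g|\,d\nu$ for all Lipschitz $g$. Letting $g\to u$ shows that $\tilde u_n\to u$ in $TL^1$. ∎

### Proof of Theorem 5

The continuum minimum is attained, by compactness in $BV$. Using (9), choose $M_n\to\infty$ so slowly that $M_n\varepsilon_n\to0$ and $\nu_n|_{\mathcal G_n}\rightharpoonup\mathfrak m$, where $\mathcal G_n=\mathcal G_{n,M_n}$. Approximation by Lipschitz functions shows that
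$$u_n\to u\text{ in }TL^1\quad\Longrightarrow\quad\frac1n\sum_{x\in\mathcal G_n}u_n(x)\to\int u\,d\mathfrak m.\tag{10}$$

*Lower bound.* Take a subsequence of bisections $A_n$ with bounded energy. By Theorem 4, after modification off $\mathcal G_n$ and passage to a further subsequence, $1_{A_n}$ converges to some $u$. Apply (10) to the distance of these functions from $\{0,1\}$. Since $\mathfrak m$ has positive density, this shows that $u=1_U$ for some $U$. By (10), $\mathfrak m(U)\le1/2$ and $\mathfrak m(D\setminus U)\le1/2$. The modification does not increase the energy, so Theorem 2 gives the lower bound.

*Cuts of small boxes.* We claim that almost surely, for each rational $h\in(0,1)$,
$$\limsup_n\ \sup_BG_n(1_B)\le Ch^{d-1},\tag{11}$$
where $B$ ranges over axis-parallel boxes with sides at most $h$.

Let $N_z=\lambda_n^{-1}\#\big(\mathcal X_n\cap\varepsilon_n(z+[0,1)^d)\big)$. Call a lattice box a *plate* if one side has length $1$ and the others have length $\lceil h/\varepsilon_n\rceil+2$. For all large $n$, every plate $P$ satisfies
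$$\sum_{z\in P}N_z^2\le C(h/\varepsilon_n)^{d-1}.$$
If $\lambda_n\ge\log^2n$, this follows from Chernoff's bound, which gives $\max_zN_z\le C$. Otherwise, dominate $\mathcal X_n$ by a Poisson process of intensity $2n\sup\rho$. Its normalized cell counts are independent and have bounded moments of all orders. So the bound holds w.o.p. for each of the polynomially many plates that meet $D/\varepsilon_n$.

For $m\in\mathbb Z^d$, consider the cells $z$ that meet $B$ and for which the cell $z+m$ is not contained in $B$. They lie in $C(1+|m|)$ plates. Let $\hat\eta(m)$ be the supremum of $\eta$ within distance $\sqrt d$ of $m$. Using $2N_zN_{z+m}\le N_z^2+N_{z+m}^2$, we get
$$G_n(1_B)\le C\varepsilon_n^{d-1}\sum_m\hat\eta(m)(1+|m|)\max_P\sum_{z\in P}N_z^2 ,$$
which proves (11).

*Upper bound.* Let $U$ be a continuum minimizer, and let $u_n$ be a recovery sequence for $1_U$. By the coarea formula, some level set $\{u_n>s_n\}$ with $s_n\in(\delta,1-\delta)$ has energy at most $G_n(u_n)/(1-2\delta)$. Letting $\delta\to0$ slowly gives sets $A_n$ with $1_{A_n}\to1_U$ and $\limsup G_n(1_{A_n})\le F_\lambda(1_U)$.

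By (10), both $A_n\cap\mathcal G_n$ and $\mathcal G_n\setminus A_n$ have at most $n/2+o(n)$ points. The components outside $\mathcal G_n$ have $o(n)$ points each, uniformly, because their diameters tend to $0$. Assigning each of them wholly to one side does not increase the energy. In this way we arrange $\#A_n=n/2+o(n)$.

Suppose $\#A_n<\lfloor n/2\rfloor$; the other case is symmetric. Some cube of a fixed grid of side $h$ contains at least $c_hn$ sample points outside $A_n$, where $c_h>0$. Sweep a hyperplane $\{x_1=s\}$ across this cube, adding the points it passes to $A_n$ until $\#A_n=\lfloor n/2\rfloor$. Almost surely the points are added one at a time.

The new set is $A_n\cup(B\cap\mathcal X_n)$ for a box $B$, and its energy is at most $G_n(1_{A_n})+G_n(1_B)$. Apply (11) and let $h\to0$. ∎
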